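\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem*{KeyLemma}{Key Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{ques}{Question}
\newenvironment{defin}{\medskip\noindent{\sc Definition}.}{\goodbreak\medskip}
\newenvironment{nota}{\medskip\noindent{\sc Notations}.}{\goodbreak\medskip}
\newenvironment{remk}{\medskip\noindent{\sc Remark}.}{\goodbreak\medskip}

\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{The non-hyperbolicity of irrational invariant curves without invariant manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the following result of M.-C.~Arnaud and P.~Berger.

\noindent\textsc{key lemma}: {\em an ergodic hyperbolic probability of a $C^{1+\alpha}$ diffeomorphism that is supported in an invariant Jordan curve is carried by a periodic orbit.}

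\noindent The proof confronts two elementary facts:
\begin{enumerate}
\item almost every point of a hyperbolic measure has a neighborhood whose boundary points escape in one step, forward or backward;
\item on a circle with a non-atomic ergodic measure, every measurable family of arcs has a member that escapes in neither direction.
\end{enumerate}
It uses neither Pesin's invariant manifolds nor the classification of circle homeomorphisms, and it is valid in every dimension. We also recover in a few lines the almost everywhere regularity of the irrational invariant curves of twist maps.
\end{abstract}

\tableofcontents

\section{Introduction}

The essential invariant curves of a symplectic twist map\footnote{See subsection \ref{ssdef} for the definitions.} of the annulus are Lipschitz graphs, by a theorem of G.~D.~Birkhoff \cite{Bir}. They need not be smoother than that, even when the rotation number is irrational (see \cite{AF}, \cite{Wang} and the references therein). If such an irrational curve is $C^1$, its tangent line carries a zero Lyapunov exponent. For a Lipschitz curve this argument breaks down, because the invariant measure may be singular and ignore the points where there is a tangent. M.-C.~Arnaud, who had shown in \cite{Ar1} that these curves are $C^1$ Lebesgue almost everywhere, was thus led to the following problem (see \cite{Ar2}).

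\begin{ques}
Can the invariant measure of an irrational invariant curve be hyperbolic?
\end{ques}

L.~Wang has recently shown that this happens for some $C^1$ twist maps \cite[Theorem~7]{Wang}. In class $C^{1+\alpha}$, Arnaud and P.~Berger had given a negative answer in \cite{AB}, and had deduced a regularity result.

\begin{thm}[Arnaud--Berger]\label{threg}
An irrational invariant curve of a $C^{1+\alpha}$ symplectic twist map is $C^1$ at almost every point for its invariant probability.
\end{thm}

All the results of \cite{AB} rest on one statement, in which there is no twist condition and no symplectic form. The purpose of this article is to give a simpler proof of it. It is stated in \cite{AB} for surfaces, but the dimension will play no role in its first part.

\begin{KeyLemma}[Arnaud--Berger, for surfaces]
Let $f$ be a $C^{1+\alpha}$ diffeomorphism of a manifold $M$, let $\gamma\subset M$ be an invariant Jordan curve, and let $\mu$ be an ergodic invariant Borel probability supported in $\gamma$.
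\begin{enumerate}
\item[(a)] If no Lyapunov exponent of $\mu$ is zero, then $\mu$ is carried by a periodic orbit.
\item[(b)] If $M$ is a surface and $\mu$ has one negative and one positive exponent, then $\gamma$ contains two (stable or unstable) branches of each point of this orbit.
\end{enumerate}
\end{KeyLemma}

An irrational curve contains no periodic point, and the two exponents of an area preserving map are opposite. Hence (a) gives

\begin{cor}[Arnaud--Berger]\label{corzero}
Both Lyapunov exponents of the invariant probability of an irrational invariant curve of a $C^{1+\alpha}$ symplectic twist map vanish.
\end{cor}

The other applications given in \cite{AB} concern the slow convergence to the boundary of an instability zone and Greene's criterion. They use the Key Lemma only through Corollary \ref{corzero}, and we do not repeat them.

The only earlier proof of the Key Lemma that we know is that of \cite{AB}, which is also presented in \cite[Section 2.3]{Ar3}. It takes from Pesin theory the Lyapunov charts and the local invariant manifolds of almost every point. It first shows that $\gamma$ leaves almost every chart through a side of the same type. It then contracts the distance from $\gamma$ to the local unstable (or stable) manifolds, and finds that almost every point has a branch inside $\gamma$. Finally it appeals to Poincar\'e's classification, and rules out the minimal and the Denjoy dynamics separately.

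Here we never look at the shape of the curve, nor at the asymptotic behavior of its points. We follow a single point, the one where $\gamma$ first leaves a neighborhood of $x$, for a single step in each direction of time. The invariant manifolds, the contraction estimate and the rotation number all disappear. Part (a) is proved in full from the theorems of Oseledets and Birkhoff and from Poincar\'e recurrence.

Two ideas are kept from \cite{AB}: to consider the first exit from a neighborhood of varying size, and to use that a quantity that is monotone along orbits is almost everywhere constant. The neighborhoods (Lemma \ref{lemblock}) are built with the adapted norm and the tempering trick of Pesin \cite{Pes}, see also the supplement by Katok and Mendoza in \cite{KH}. We retain only one of their properties, which is the defining property of the isolating blocks of Conley and Easton \cite{CE}. What replaces the rest of the proof is Lemma \ref{lemarc}, on arcs of the circle. It may be seen as a measurable relative of the non-existence of expansive circle homeomorphisms \cite{JU}.

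\subsection{Structure of the article}
The Key Lemma is proved in section \ref{seckey}. Subsections \ref{ssarc} and \ref{ssblock} contain the two facts announced in the abstract and are independent of each other. Subsection \ref{ssproof} puts them together. In section \ref{secreg} we deduce Theorem \ref{threg} from Corollary \ref{corzero}.

\subsection{Some notations and definitions}\label{ssdef}

\begin{nota}

\noindent$\bullet$ $\T=\R/\Z$ is the oriented circle, $\A=\T\times\R$, and $\pi:\A\to\T$ is the projection.

\noindent$\bullet$ The {\em arc with origin $x$} and end $y$ is the set $[x,y]\subset\T$ swept by going from $x$ to $y$ in the positive direction, with $[x,x]=\{x\}$. Of two arcs with the same origin, one contains the other.

\noindent$\bullet$ $M$ has no boundary and is endowed with a smooth Riemannian metric $|\cdot|$. We fix $\alpha\in(0,1]$; the map $f$ is $C^{1+\alpha}$ when $Df$ is locally $\alpha$-H\"older, and then $f^{-1}$ is $C^{1+\alpha}$ too.
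\end{nota}

A {\em Jordan curve} is the image of a continuous injection $\T\to M$. We identify it with $\T$ by this map.

We use Oseledets' theorem \cite{Ose} in the following form. Let $\mu$ be an ergodic invariant probability of $f$ with compact support. Over an invariant Borel set $X\subset\operatorname{supp}\mu$ of full measure, there is a Borel $Df$-invariant splitting $T_xM=\bigoplus_iE_i(x)$ such that
$$\lim_{n\to\pm\infty}\frac1n\log|Df^nv|=\chi_i\qquad\text{for all } v\in E_i(x)\setminus\{0\}.$$
The constants $\chi_i$ are the {\em Lyapunov exponents} of $\mu$.

\begin{defin}
A {\em symplectic twist map} is a diffeomorphism $f$ of $\A$, isotopic to the identity, whose differential $Df=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ satisfies $ad-bc=1$ and $\inf|b|>0$. An {\em irrational invariant curve} is the invariant graph of a Lipschitz map $\eta:\T\to\R$ on which $f$ induces an orientation preserving homeomorphism with irrational rotation number. It carries a unique invariant probability.
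\end{defin}

\begin{defin}
For $x=(\theta,\eta(\theta))$, let $S(x)$ be the set of all limits of slopes
$$\frac{\eta(\theta'_n)-\eta(\theta_n)}{\theta'_n-\theta_n},\qquad \theta_n\neq\theta_n',\quad \theta_n,\theta'_n\to\theta.$$
The graph is {\em $C^1$ at $x$} if $S(x)$ is a single point. Equivalently, its Bouligand paratangent cone at $x$ is a line, which is the definition used in \cite{AB}.
\end{defin}

\section{On the hyperbolic measures carried by a Jordan curve}\label{seckey}

\subsection{Arcs that do not escape}\label{ssarc}

\begin{lemma}\label{lemarc}
Let $g$ be an orientation preserving homeomorphism of $\T$ and let $\mu$ be an ergodic invariant probability without atoms. Let $e:X\to\T$ be a Borel map on an invariant Borel set of full measure, and put $A(x)=[x,e(x)]$. Then there exists $x\in X$ such that
$$g(A(x))\subset A(gx)\qquad\text{and}\qquad g^{-1}(A(x))\subset A(g^{-1}x).$$
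\end{lemma}

\begin{proof}
Suppose not. As arcs with the same origin are nested, $X$ is the union of the two Borel sets
$$X_+=\{x;\ A(gx)\subsetneq g(A(x))\},\qquad X_-=\{x;\ A(g^{-1}x)\subsetneq g^{-1}(A(x))\}.$$
Exchanging $g$ and $g^{-1}$ if necessary, we assume $\mu(X_+)>0$. The conditions $x\in X_+$ and $gx\in X_-$ are opposite strict inclusions between $A(gx)$ and $g(A(x))$, so they are incompatible. Hence $g(X_+)\subset X_+$, and $\mu(X_+)=1$ by ergodicity.

The function $m(x)=\mu(A(x))$ therefore satisfies $m\circ g\le m$ almost everywhere. Both sides have the same integral, so they are equal almost everywhere, and $m$ is almost everywhere a constant $t$. Thus, for almost every $x$,
$$g^{-1}(A(gx))\subsetneq A(x)$$
are two arcs with origin $x$ and with the same measure $t$. Their difference contains a point $q\in\Q/\Z$, and then $\mu([x,q])=t$. This shows that the countably many sets
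$$Z_q=\{x\neq q;\ \mu([x,q])=t\},\qquad q\in\Q/\Z,$$
cover almost all of $\T$. But $Z_q$ is an interval of $\T\setminus\{q\}$, and there is no mass between any two of its points. As $\mu$ has no atoms, $\mu(Z_q)=0$ for every $q$, a contradiction.
\end{proof}

\subsection{Neighborhoods whose boundary escapes}\label{ssblock}

\begin{lemma}\label{lemblock}
Let $f$ be a $C^{1+\alpha}$ diffeomorphism of $M$, let $\mu$ be an ergodic invariant probability with compact support and no zero exponent, and let $\delta>0$. There are an invariant Borel set $X\subset\operatorname{supp}\mu$ of full measure and, for each $x\in X$, a compact neighborhood $B(x)$ of $x$ of diameter less than $\delta$, such that $\{(x,y);\ y\in B(x)\}$ is Borel and
\begin{equation}\label{Eblock}
\forall y\in\partial B(x),\qquad fy\notin B(fx)\quad\text{or}\quad f^{-1}y\notin B(f^{-1}x).
\end{equation}
\end{lemma}

\begin{proof}
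By compactness there are constants $L$, $C$ and $\rho>0$, with $\rho$ less than the injectivity radius along $\operatorname{supp}\mu$, such that for $x\in\operatorname{supp}\mu$, $\sigma=\pm1$ and $|v|\le\rho$,
\begin{equation}\label{Etaylor}
|Df^\sigma(x)|\le L,\qquad \left|\exp_{f^\sigma x}^{-1}\big(f^\sigma(\exp_xv)\big)-Df^\sigma v\right|\le C|v|^{1+\alpha}.
\end{equation}

\smallskip\noindent{\em The norm.} Let $X$ be given by Oseledets' theorem, and choose $\lambda>0$ so that no exponent lies in $[-2\lambda,2\lambda]$. For $x\in X$ and $v\in T_xM$, write $v=v^s+v^u$ by grouping the negative and the positive exponents, and set
$$\|v\|_x=\sup_{n\ge0}\ e^{2\lambda n}\max\big(|Df^nv^s|,\,|Df^{-n}v^u|\big).$$
This is a finite norm, Borel in $x$, and $|v|\le2\|v\|_x$. Replacing $v$ by $Df^{\pm1}v$ multiplies each term by at most $L$. Also, each term of $\|v\|_x$ reappears at rank $n+1$, multiplied by $e^{2\lambda}$, in $\|Df^{-1}v\|_{f^{-1}x}$ (for $v^s$) or in $\|Df\,v\|_{fx}$ (for $v^u$). Hence
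\begin{equation}\label{Enorm}
e^{2\lambda}\|v\|_x\ \le\ \max_{\sigma=\pm1}\|Df^\sigma v\|_{f^\sigma x}\ \le\ L\|v\|_x.
\end{equation}

\smallskip\noindent{\em The radius.} Let $K(x)=\max_{|v|=1}\|v\|_x\ge\frac12$. The upper bounds by $L$ in \eqref{Etaylor} and \eqref{Enorm} give $K(f^{\pm1}x)\le L^2K(x)$, so $\log K\circ f-\log K$ is bounded. By Birkhoff's theorem, $\frac1n\log K(f^nx)$ has limits as $n\to+\infty$ and as $n\to-\infty$, for almost every $x$. These limits are $0$, because by Poincar\'e recurrence $K(f^nx)$ is bounded along a subsequence in each direction. We restrict $X$ to the invariant set where this holds. For $\varepsilon>0$, the Borel function
$$r(x)=\varepsilon\inf_{n\in\Z}\ e^{\lambda|n|}K(f^nx)^{-1/\alpha}$$
is then positive, and it satisfies
\begin{equation}\label{Eradius}
r(f^{\pm1}x)\le e^\lambda r(x),\qquad K(x)\,r(x)^\alpha\le\varepsilon^\alpha.
\end{equation}
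In particular $r\le2^{1/\alpha}\varepsilon$. We fix $\varepsilon$ so small that $4r<\min(\rho,\delta)$ on $X$ and $4CL^2\varepsilon^\alpha<e^{2\lambda}-e^\lambda$, and we define
$$B(x)=\exp_x\{v;\ \|v\|_x\le r(x)\}.$$

\smallskip\noindent{\em The escape.} Only \eqref{Eblock} remains to be checked. A point of $\partial B(x)$ is $y=\exp_xv$ with $\|v\|_x=r(x)$. Choose a sign $\sigma$ that realizes the maximum in \eqref{Enorm}. By \eqref{Etaylor} and \eqref{Eradius},
\begin{align*}
\left\|\exp^{-1}_{f^\sigma x}(f^\sigma y)\right\|_{f^\sigma x}
&\ge e^{2\lambda}r(x)-L^2K(x)\,C\,(2r(x))^{1+\alpha}\\
&\ge\big(e^{2\lambda}-4CL^2\varepsilon^\alpha\big)\,r(x)\ >\ e^\lambda r(x)\ \ge\ r(f^\sigma x).
\end{align*}
Thus $f^\sigma y\notin B(f^\sigma x)$.
\end{proof}

\subsection{Proof of the Key Lemma}\label{ssproof}

\begin{proof}[Proof of (a)]
An ergodic probability with an atom is carried by a periodic orbit, so we suppose that $\mu$ has no atoms and look for a contradiction. We may assume that $f$ preserves the orientation of $\gamma$. Otherwise we replace $f$ by $f^2$ and $\mu$ by one of its (at most two) ergodic components for $f^2$, which has no atom and no zero exponent.

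Take the neighborhoods $B(x)$ of Lemma \ref{lemblock} with $\delta=\operatorname{diam}\gamma$, so that none of them contains $\gamma$. For $x\in X$, let $A(x)=[x,e(x)]$ be the largest arc of $\gamma$ with origin $x$ that is contained in $B(x)$. By maximality, $e(x)\in\partial B(x)$. The map $e$ is Borel: for $0<t<1$, we have $[x,x+t]\subset A(x)$ if and only if $x+s\in B(x)$ for every rational $s\in[0,t]$.

Lemma \ref{lemarc} provides $x\in X$ such that, for both signs $\sigma$,
$$f^\sigma(e(x))\in A(f^\sigma x)\subset B(f^\sigma x).$$
This contradicts \eqref{Eblock}.
\end{proof}

\begin{proof}[Proof of (b)]
Let $p$ be a point of the periodic orbit given by (a), and let $k$ be its period. Then $p$ is a saddle fixed point of $F=f^{2k}$, and $F$ preserves the orientation of $\gamma$ and each of the four branches of $p$. We use the classical stable manifold theorem for a saddle fixed point \cite[Section 6.2]{KH}: there is a neighborhood $U$ of $p$ such that every point whose forward (resp.\ backward) $F$-orbit stays in $U$ belongs to the local stable (resp.\ unstable) manifold, an embedded interval through $p$.

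Let $A\subset\gamma\cap U$ be a non-trivial arc with $p$ as one of its extremities. The arcs $A$ and $F(A)$ are nested, so $F(A)\subset A$ or $F^{-1}(A)\subset A$. Hence $A$ lies in the local stable or in the local unstable manifold. Being connected, it contains an initial segment of a branch. The iterates of this segment cover the branch, which is therefore contained in $\gamma$. Two such arcs, one on each side of $p$ and meeting only at $p$, give two different branches.
\end{proof}

\begin{remk}
The fact that $\gamma$ has no holes is used in (a) to get $e(x)\in\partial B(x)$. This is the step that fails for a hyperbolic Aubry--Mather Cantor set. The H\"older hypothesis enters only through \eqref{Etaylor}, and the examples of \cite{Wang} show that it cannot be dropped.
\end{remk}

\section{On the regularity of the irrational invariant curves}\label{secreg}

Arnaud proved in \cite{Ar2}, by means of the Green bundles, that zero exponents imply almost everywhere regularity, and this is how Theorem \ref{threg} is obtained in \cite{AB}. For an invariant curve one can argue directly, with the two extreme limit slopes in the role of the Green bundles. The transport of these slopes by $Df$ also appears in \cite[Theorem~2]{Wang}.

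\begin{proof}[Proof of Theorem \ref{threg}]
Let the curve be the graph of $\eta$ and let $\mu$ be its invariant probability. The sets $S(x)$ are non-empty, compact and uniformly bounded. The functions $s_-=\min S$ and $s_+=\max S$ are semicontinuous, hence Borel. The circle map $g(\theta)=\pi\circ f(\theta,\eta(\theta))$ preserves the orientation and is bi-Lipschitz.

Write $Df(x)=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. As $f$ is $C^1$ and maps chords of the curve to chords of the curve, for $s\in S(x)$ we have
$$Df(x)(1,s)=(a+bs)\,(1,s')\qquad\text{with } s'\in S(fx).$$
The factor $a+bs$ is a limit of difference quotients of $g$, so it lies in a fixed compact subset of $(0,\infty)$. The same argument for $f^{-1}$ shows that $s\mapsto s'$ is a bijection from $S(x)$ to $S(fx)$. It is increasing, since
$$s_2'-s_1'=\frac{s_2-s_1}{(a+bs_1)(a+bs_2)}.$$
Hence the two line fields spanned by $(1,s_\pm)$ are invariant. By Birkhoff's theorem, the Lyapunov exponents along them are $\int\log(a+bs_\pm)\,d\mu$, and both vanish by Corollary \ref{corzero}. Therefore
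$$\int\log\frac{a+bs_+}{a+bs_-}\,d\mu=0.$$
As $b$ has a constant sign, so does the integrand, and it vanishes only where $s_+=s_-$. So $s_+=s_-$ at $\mu$-almost every point.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar1} M.-C.~Arnaud, Three results on the regularity of the curves that are invariant by an exact symplectic twist map, {\em Publ. Math. Inst. Hautes \'Etudes Sci.} 109 (2009), 1--17.

\bibitem{Ar2} M.-C.~Arnaud, The link between the shape of the irrational Aubry--Mather sets and their Lyapunov exponents, {\em Ann. of Math.} 174 (2011), 1571--1601.

\bibitem{Ar3} M.-C.~Arnaud, Hyperbolicity for conservative twist maps of the 2-dimensional annulus, lecture notes, arXiv:1507.02905.

\bibitem{AB} M.-C.~Arnaud and P.~Berger, The non-hyperbolicity of irrational invariant curves for twist maps and all that follows, {\em Rev. Mat. Iberoam.} 32 (2016), 1295--1310; arXiv:1411.7072.

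\bibitem{AF} A.~Avila and B.~Fayad, Non-differentiable irrational curves for $C^1$ twist map, {\em Ergodic Theory Dynam. Systems} 42 (2022).

\bibitem{Bir} G.~D.~Birkhoff, Surface transformations and their dynamical applications, {\em Acta Math.} 43 (1922), 1--119.

\bibitem{CE} C.~Conley and R.~Easton, Isolated invariant sets and isolating blocks, {\em Trans. Amer. Math. Soc.} 158 (1971), 35--61.

\bibitem{JU} J.~F.~Jakobsen and W.~R.~Utz, The non-existence of expansive homeomorphisms on a closed 2-cell, {\em Pacific J. Math.} 10 (1960), 1319--1321.

\bibitem{KH} A.~Katok and B.~Hasselblatt, {\em Introduction to the modern theory of dynamical systems}, with a supplement by A.~Katok and L.~Mendoza, Cambridge University Press, 1995.

\bibitem{Ose} V.~I.~Oseledets, A multiplicative ergodic theorem. Lyapunov characteristic numbers for dynamical systems, {\em Trans. Moscow Math. Soc.} 19 (1968), 197--231.

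\bibitem{Pes} Ya.~B.~Pesin, Families of invariant manifolds corresponding to nonzero characteristic exponents, {\em Math. USSR Izv.} 10 (1976), 1261--1305.

\bibitem{Wang} L.~Wang, Jacobi fields and Denjoy dynamics on Aubry--Mather sets, arXiv:2612.10294 (2026).

\end{thebibliography}

\end{document}
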